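# Orientability of noncollapsed four-manifolds without manifold recognition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brena, Bruè and Pigati proved that noncollapsed four-manifolds with a lower Ricci bound are uniformly locally orientable. Their proof rests on a manifold recognition theorem for three-dimensional RCD spaces and on the Poincaré conjecture. We give a short proof that needs neither: a parity count and a blow-up argument replace them. We also derive their stability theorem for non-orientability directly from the Poincaré inequality.

## 1. Introduction

Riemannian manifolds are complete, connected and without boundary. We reprove the three main results of [BBP], which are Theorems 1.1, 1.2 and 1.18 there.

**Theorem A.** For every $v>0$ there is $r(v)>0$ with the following property. If $M^4$ has $\mathrm{Ric}\ge-3$ and $\operatorname{vol}B_1(p)\ge v$, then $B_{r(v)}(x)$ is orientable for every $x\in B_1(p)$.

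**Theorem B.** A four-manifold with $\mathrm{Ric}\ge0$ and Euclidean volume growth is orientable.

**Theorem C.** Let $(M_k^n,p_k)\to(X,p)$ in the pointed Gromov–Hausdorff sense, with $\mathrm{Ric}\ge-(n-1)$ and $\operatorname{vol}B_1(p_k)\ge v>0$. Suppose that, for some $L>0$, every $B_L(p_k)$ is non-orientable. Then $X$ is non-orientable, that is, some open subset of $X$ is a non-orientable topological manifold.

### The known proof

Orientability of Ricci limits was introduced by Honda [Ho]. In [BBP], Theorem C is proved by studying ramified double covers and their limits. Theorems A and B then follow from a theorem of Bruè, Pigati and Semola [BPS]: the cross-sections of the relevant four-dimensional cones are topological manifolds covered by $S^3$.

That theorem carries most of the difficulty. Its proof uses a slicing theorem for Green-type distances, uniform local contractibility, Bing's tameness theory, recognition theorems for generalized 3-manifolds, and the Poincaré conjecture.

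Later work treats orientability through currents [MP, CMMP] and non-orientable three-dimensional RCD spaces [DP]. I know of no proof of Theorem A or B that avoids [BPS].

### What is new

We use no result of [BBP] or [BPS], and none of the tools just listed. As in [BBP], we take a limit of orientation covers together with their deck involutions. We must show that the limit involution has no fixed point.

Blowing up at a fixed point leads to two cases. In the first, the involution is topologically a linear involution of $\mathbb R^4$, and a mod 2 degree turns out to be both odd and even. The second case is excluded by the following theorem of Synge type. The notation is explained in §2.

**Theorem D.** Let $Z$ be a noncollapsed $\mathrm{RCD}(2,3)$ space without boundary whose regular part $R(Z)$ is orientable. Then every fixed-point-free isometric involution of $Z$ preserves the orientation of $R(Z)$.

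The main new point is a direct proof of Theorem D in §5. We never show that $Z$ is a manifold. We show only that $H^2(Z)$ is a torsion group, using coverings and volume comparison.

The proof of Theorem C, in §3, is independent of the rest. It uses neither ramified covers nor limits of covers.

## 2. Background

An **$n$-space** is an $\mathrm{RCD}(K,n)$ space with measure $\mathcal H^n$ and no boundary, meaning that no tangent cone is a half-space. Riemannian $n$-manifolds with $\mathrm{Ric}\ge K$ are examples. Write $X/s$ for $(X,d/s)$, and set
$$V(x,r)=\frac{\mathcal H^n(B_r(x))}{\omega_nr^n},\qquad \theta(x)=\lim_{r\to0}V(x,r).$$
Sequences of pointed $n$-spaces are always assumed to have a common $K$ and a common positive lower bound on $V(\cdot,1)$ at the base points. Their convergence is realized inside one proper metric space. The notation $U\Subset O$ means that $U$ is open with compact closure in $O$.

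We use the following standard facts.

**(F1) Limits and volume** [CC1, DG2, BNS]. Every such sequence subconverges to an $n$-space, and $V(x_k,r)\to V(x,r)$ when $x_k\to x$. The Bishop and Bishop–Gromov inequalities hold. In particular, if $K\ge0$ then $V(x,\cdot)$ is nonincreasing and at most $1$.

**(F2) Cones** [CC1, DG1, DG2, Gi, Ke]. Tangent cones are metric cones. If $K=0$, every line splits off, and if moreover $V(x,\cdot)$ is constant then $X$ is a cone with vertex $x$.

Suppose $\mathbb R^j\times C(\Sigma)$ is an $n$-space, and put $m=n-j-1$. If $m\ge2$, then $\Sigma$ is an $m$-space with $K=m-1$, and $\theta(u,t,z)=\theta_\Sigma(z)$ for $t>0$. If $m=-1,0,1$, then $\Sigma$ is respectively empty, two points, or a circle. If $m=2$, it is an Alexandrov surface of curvature at least $1$ [LS], hence homeomorphic to $S^2$ or $\mathbb{RP}^2$.

**(F3) Coverings** [MW]. A connected covering of an $n$-space is an $n$-space with the same $K$.

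**(F4) The regular part** [CC1, CC2, DG2, KM]. Fix $\varepsilon>0$ sufficiently small for the dimensions under consideration, and put
$$R(X)=\{\theta>1-\varepsilon\},\qquad S(X)=X\setminus R(X).$$
Then $R(X)$ is open, dense and a topological $n$-manifold, and $S(X)$ has Hausdorff dimension at most $n-2$. Any two points of $R(X)$ are joined in $R(X)$ by paths of length arbitrarily close to their distance. Consequently $R(X)\cap B$ is connected for every open ball $B$.

**(F5) Reifenberg stability** [CC1, Appendix 1], [KM, §3]. Let $X_k\to X$ and $U\Subset R(X)$. Along a subsequence there are open embeddings $\Phi_k:U\to R(X_k)$ converging uniformly to the inclusion. Moreover, if $X_k\ni x_k\to x\in U$, then $x_k\in\Phi_k(U)$ for large $k$.

This local form follows from the Reifenberg theorem in the usual way. Near a point of $R(X)$, that theorem gives uniformly bi-Hölder charts $h_k$ of $X_k$ covering balls of a fixed radius. They subconverge to a chart $h$ of $X$, and the maps $h_kh^{-1}$ are local versions of $\Phi_k$. On overlaps, two local versions differ by embeddings tending to the identity, so finitely many of them can be glued by [EK, Theorem 5.1].

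We pass to subsequences without comment. Homology is singular, cohomology is Čech (sheaf) cohomology [Br], and coefficients are in $\mathbb Z$ unless shown. The groups $H^q_c$ vanish above the covering dimension, and hence above the Hausdorff dimension.

Here are two familiar consequences. For the first, compare [Ho, BBP]. The second is the argument of Myers and of Anderson [An].

**Lemma 1.** If $X_k\to X$ and all $R(X_k)$ are orientable, then so is $R(X)$. If orientation-reversing isometric involutions $\tau_k$ converge to $\tau$, then $\tau$ reverses orientation.

*Proof.* Exhaust $R(X)$ by connected sets $U\Subset R(X)$, chosen $\tau$-invariant for the second assertion. Each $U$ embeds in some $R(X_k)$, so it is orientable. Also $\Phi_k^{-1}\tau_k\Phi_k\to\tau$ uniformly on compact subsets of $U$, and local degree is stable under uniform convergence. ∎

**Lemma 2.** Let $X$ be an $n$-space with $n\ge2$. Suppose that $K>0$, or that $K=0$ and $V(x,\cdot)\ge v>0$ for some $x$. Then the connected coverings of $X$ have bounded finite degree.

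*Proof.* If $K>0$, the volume of a covering is bounded by (F3) and (F1). In the second case, take $m$ points over $x$, all within distance $D$ of one of them, $\tilde x$. Lifting geodesics from these points gives
$$m\,v\,\omega_nr^n\le\mathcal H^n(B_{r+D}(\tilde x))\le\omega_n(r+D)^n.$$
Letting $r\to\infty$ gives $m\le1/v$. ∎

Finally, let $\pi:N\to M$ be the orientation cover of a non-orientable Riemannian manifold. Let $\tau$ be its deck involution, and let $\pi(q)=p$. Then
$$B_L(p)\text{ non-orientable}\quad\Longrightarrow\quad d(q,\tau q)<2L,\tag{1}$$
because in that case $\pi^{-1}B_L(p)=B_L(q)\cup B_L(\tau q)$ is connected.

## 3. Proof of Theorem C

Suppose that $R(X)$ is orientable. We construct an odd function on the orientation cover $\pi:N_k\to M_k$ that violates the Poincaré inequality. Constants $C$ depend only on $n$ and $L$.

Fix $\delta>0$. By (F4), we can cover $S(X)\cap\bar B_{6L}(p)$ by finitely many balls $B_{r_i}(x_i)$ with $r_i<1$ and $\sum r_i^{n-1}<\delta$. Choose $U\Subset R(X)$ containing $\bar B_{6L}(p)\setminus\bigcup B_{r_i}(x_i)$, and choose $M_k\ni x_{ik}\to x_i$. Put
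$$\chi_k=\min\Big\{1,\ \min_i\big(d(\cdot,x_{ik})/r_i-1\big)_+\Big\}.$$
By Bishop's inequality,
$$\int|\nabla\chi_k|\le C\delta,\qquad \operatorname{vol}\{\chi_k<1\}\le C\delta.$$

By (F5), for large $k$ the set $B_{6L}(p_k)\cap\operatorname{supp}\chi_k$ lies in $\Phi_k(U)$. Since $U$ is orientable, $N_k$ splits into two sheets over $\Phi_k(U)$. On $\pi^{-1}B_{6L}(p_k)$, define $u$ to be $\chi_k\circ\pi$ on one sheet, $-\chi_k\circ\pi$ on the other, and $0$ elsewhere. This function is locally Lipschitz.

Let $\pi(q_k)=p_k$. By the Poincaré inequality under a lower Ricci bound [Bu], there is $a\in\mathbb R$ with
$$\int_{B_{3L}(q_k)}|u-a|\le C\int_{B_{6L}(q_k)}|\nabla u|\le C\delta.$$
By (1), $B_{3L}(q_k)$ contains $\pi^{-1}B_L(p_k)$. Over each point where $\chi_k=1$, the function $u$ takes both values $\pm1$, and $|1-a|+|1+a|\ge2$. So the left side is at least $2(\operatorname{vol}B_L(p_k)-C\delta)$.

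Hence $\operatorname{vol}B_L(p_k)\le C\delta$, which contradicts noncollapsing when $\delta$ is small. Thus the open manifold $R(X)$ is non-orientable. ∎

## 4. Proof of Theorems A and B from Theorem D

Theorem B follows from Theorem A by scaling. If $\operatorname{vol}B_s(p)\ge vs^4$ for all $s$, then Theorem A applied to $M/s$ shows that $B_{sr(v)}(p)$ is orientable for all $s$.

To prove Theorem A, call $(X,o,\tau)$ **admissible** if $\tau o=o$ and it is the limit of a noncollapsing sequence $(N_k,q_k,\tau_k)$ of the following kind. Each $N_k$ is an oriented Riemannian four-manifold with $\mathrm{Ric}\ge-3$, and $\tau_k$ is a fixed-point-free, orientation-reversing isometric involution.

If Theorem A fails for some $v$, there are manifolds satisfying its hypotheses with non-orientable balls $B_{1/k}(x_k)$, where $x_k\in B_1(p_k)$. By Bishop–Gromov, their orientation covers are noncollapsing at lifts of $x_k$. By (1), these covers subconverge to an admissible triple. We show that no admissible triple exists.

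### Dimension reduction

By a diagonal argument, a blow-up of an admissible triple at any fixed point is admissible. So there are admissible triples of the form
$$X=\mathbb R^j\times C(\Sigma),\qquad \tau=\mathrm{id}\times C(\sigma),$$
with $o$ the vertex and $\sigma$ an isometry of $\Sigma$ satisfying $\sigma^2=\mathrm{id}$. Choose one with $j$ maximal.

Then $\sigma$ has no fixed point. Indeed, if $\sigma z=z$, then $\tau$ fixes pointwise the product of $\mathbb R^j$ with the ray through $z$. Blowing up at an interior point of this half-space gives a cone containing a pointwise fixed $\mathbb R^{j+1}$ through its vertex. This $\mathbb R^{j+1}$ splits off, contradicting maximality.

### The case $j=0$

Here $\Sigma$ is a 3-space with $K=2$, and $R(X)\setminus\{o\}=(0,\infty)\times R(\Sigma)$. By Lemma 1, $R(\Sigma)$ is orientable and $\sigma$ reverses its orientation. This contradicts Theorem D.

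### The case $j\ge1$

We use a parity argument of Borsuk–Ulam type. Since $\mathbb{RP}^2$ has no free involution, (F2) shows that $\Sigma$ is a sphere of dimension $3-j\le2$, empty if $j=4$. A free involution of such a sphere is conjugate to the antipodal map, as one sees by classifying the quotient. Hence there is a homeomorphism $F:X\to\mathbb R^4$ with
$$F(o)=0,\qquad F\tau=AF,\qquad A=\operatorname{diag}(I_j,-I_{4-j}).$$

Extend $F$ continuously to the ambient metric space, and define on $N_k$
$$F_k=\tfrac12(F+AF\tau_k),\qquad \Omega_k=B_1(q_k)\cup B_1(\tau_kq_k).$$
Then $F_k\tau_k=AF_k$, and $F_k(x_k)\to F(x)$ whenever $x_k\to x$. Limit points of $\partial\Omega_k$ lie at distance $1$ from $o$. So there is $\delta>0$ with $|F_k|>\delta$ on $\partial\Omega_k$ for large $k$. The mod 2 degree $\deg_2(F_k,\Omega_k,y)$ is therefore the same for all $|y|<\delta$.

*The degree is even.* View $F_k$ as a section of the vector bundle $(N_k\times\mathbb R^4)/(\tau_k,A)$ over the manifold $N_k/\tau_k$. Approximate it by a smooth section transverse to zero. This gives a nearby equivariant map with $0$ as a regular value. Its zeros in $\Omega_k$ come in pairs $\{x,\tau_kx\}$.

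*The degree is odd.* Choose $x\in U\Subset R(X)\cap B_1(o)$ such that $y=F(x)$ satisfies $|y|<\delta$. Let $D\subset F(U)$ be a closed Euclidean ball centered at $y$. All solutions of $F_k=y$ in $\bar\Omega_k$ converge to $x$. By (F5), for large $k$ they lie in the interior of $\Phi_kF^{-1}(D)\subset\Omega_k$. Since $F_k\Phi_kF^{-1}\to\mathrm{id}$ uniformly on $D$, the degree is $1$.

This contradiction proves Theorem A. ∎

## 5. Proof of Theorem D

The main step is the following.

**Proposition 3.** If $Z$ is a 3-space with $K=2$ and $R(Z)$ is orientable, then $H^2(Z)$ is a torsion group.

Let $\mathcal Z$ be the family of all pointed limits of sequences $(Z/s_k,z_k)$ with $0<s_k\le1$. It contains $Z$. It is closed under change of base point and under $X\mapsto X/s$ for $s\le1$, and every sequence in it subconverges to a member.

Each $X\in\mathcal Z$ is a 3-space with $K=0$, and $R(X)$ is orientable by Lemma 1. Either $X$ is a rescaling of $Z$, or it satisfies $V\ge\min_{z\in Z}V(z,1)>0$ at all radii. In both cases Lemma 2 applies to $X$.

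Orient $R(X)$. Poincaré duality in this manifold, followed by extension by zero, gives a map
$$D_X:H_1(R(X))\cong H^2_c(R(X))\longrightarrow H^2_c(X).$$
It is onto, because $\dim S(X)\le1$ gives $H^2_c(S(X))=0$.

Call a loop $c$ in $R(X)$ **essential** if $D_X[c]$ has infinite order. We must show that $Z$ has no essential loop. Call $x\in X$ a **branch point** if every ball about $x$ contains an essential loop.

We will see that essential loops force branch points and cannot exist in cones. We then blow up near branch points of almost maximal density and obtain a cone with an essential loop.

### 5.1. Branch points

**Lemma 4.** If $X\in\mathcal Z$ has an essential loop, then $X$ is not a cone, and $X$ has a branch point.

*Proof.* For a cone, (F2) gives
$$H^2_c(C(\Sigma))\cong H^2_c((0,\infty)\times\Sigma)\cong H^1(\Sigma)=0.$$
So $X$ is not a cone.

Write $R=R(X)$. The homomorphism $\pi_1(R)\to H^2_c(X)/\text{torsion}$ induced by $D_X$ has infinite image. Its kernel defines a connected covering $P\to R$ of infinite degree.

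Suppose there is no branch point. Then every point of $X$ is the center of a ball $B$ such that $P$ is trivial over $R\cap B$. For each ball $B'\subset B$, the set $R\cap B'$ is nonempty and connected. Hence restriction is a bijection from the sections of $P$ over $R\cap B$ to those over $R\cap B'$.

Thus $O\mapsto\{\text{sections of }P\text{ over }R\cap O\}$ is a locally constant sheaf on $X$. Its étale space is a covering of $X$ containing $P$ as a dense subset. This covering is connected and infinite, contradicting Lemma 2. ∎

### 5.2. Essential loops survive a suitable blow-up

Call $x$ **$\lambda$-regular** if $V(x,\lambda)\ge1-\varepsilon+\lambda$, where $\lambda>0$. Within $\mathcal Z$, this notion has three properties.

1. A $\lambda$-regular point lies in $R(X)$ and is $\lambda'$-regular for all $\lambda'<\lambda$. A limit of $\lambda$-regular points is $\lambda$-regular.
2. A point that is $2\lambda$-regular in $X/(s/2)$ is $\lambda$-regular in $X/s$.
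3. If $X_k\to X$ and $U\Subset R(X)$, there is $\lambda>0$ such that $\Phi_k(U)$ consists of $\lambda$-regular points for all large $k$.

The first two follow from the definition and (F1). For the third, the open sets $\{V(\cdot,\lambda)>1-\varepsilon+\lambda\}$ increase to $R(X)$ as $\lambda\downarrow0$. One of them contains $\bar U$, and volume convergence applies.

It follows that there are constants $0<\rho\le\eta$ such that, for all $X\in\mathcal Z$ and $x\in X$:

**(a)** $B_1(x)$ contains a $2\eta$-regular point.

**(b)** Any two $\eta$-regular points of $B_3(x)$ are joined in $B_4(x)$ by a path of $2\rho$-regular points.

Indeed, suppose $(X_k,x_k)\to(X,x)$ are counterexamples to (a) with $\eta\to0$. Property 3, applied to any nonempty $U\Subset R(X)\cap B_1(x)$, gives a contradiction.

Now fix $\eta$ and take counterexamples to (b) with $\rho\to0$. The two points converge to points of the connected manifold $R(X)\cap B_4(x)$. Choose a connected $U\Subset R(X)\cap B_4(x)$ containing both limits. For large $k$, the path-connected set $\Phi_k(U)\subset B_4(x_k)$ contains the two original points. Property 3 again gives a contradiction.

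Call a loop **thick at $(y,s)$** if, in the rescaled space $X/s$, it lies in $B_5(y)$ and consists of $\rho$-regular points.

**Lemma 5.** Let $X\in\mathcal Z$ and $r\le1$. If $B_r(x)$ contains an essential loop $c$, then some essential loop is thick at a pair $(y,s)$ with $y\in B_r(x)$ and $s\le r$.

*Proof.* Put $s_j=2^{-j}r$ and fix a large $J$. Cut $c$ into arcs of diameter less than $s_J$ at cyclically indexed points $x_i$.

For $0\le j\le J$, use (a) to choose $q_{i,j}\in B_{2s_j}(x_i)$ that is $2\eta$-regular in $X/s_j$. For $j=0$, choose the same point of $B_r(x)$ for all $i$.

In $X/s_j$, the points $q_{i,j}$, $q_{i+1,j}$ and (if $j<J$) $q_{i,j+1}$ are $\eta$-regular and lie in $B_3(x_i)$. Join $q_{i,j}$ to each of the others using (b) in $X/s_j$, taking the constant path from $q_{i,0}$ to $q_{i+1,0}$. By property 2, each resulting quadrilateral
$$q_{i,j}\to q_{i+1,j}\to q_{i+1,j+1}\to q_{i,j+1}\to q_{i,j}\qquad(0\le j<J)$$
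is thick at $(x_i,s_j)$.

Up to sign, the sum of these quadrilaterals is homologous in $R(X)$ to the loop through the points $q_{i,J}$. That loop is uniformly $5s_J$-close to $c$. For large $J$ it is therefore homotopic to $c$ in the manifold $R(X)$. A sum of torsion classes is torsion, so one of the quadrilaterals is essential. ∎

**Lemma 6.** Let $(X_k,y_k)\to(X,y)$ in $\mathcal Z$. If each $X_k$ has an essential loop $c_k$ that is thick at $(y_k,1)$, then $X$ has an essential loop.

*Proof.* The $\rho$-regular points of $\bar B_5(y)$ form a compact subset of $R(X)$, and this subset contains all limit points of the loops $c_k$. Choose connected neighborhoods $U'\Subset U\Subset R(X)$ of it. By (F5), $c_k\subset\Phi_k(U')$ for large $k$.

Since $U'$ is relatively compact in the manifold $U$, the image of $H_1(U')\to H_1(U)$ is finitely generated. For each large $k$, one of finitely many fixed generators must be mapped by $\Phi_k$ to an essential class. So along a subsequence there is a single loop $c$ in $U$ such that every $\Phi_kc$ is essential. We claim that $c$ is essential.

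Let $T=\{0\}\cup\{1/k:k\ge1\}$ and
$$W=(X\times\{0\})\cup\bigcup_k\big(X_k\times\{1/k\}\big).$$
This is a closed subset of the product of the ambient space with $T$, so it is locally compact. By (F5), the inclusion of $U$ and the maps $\Phi_k$ identify $U\times T$ with an open subset of $W$.

Pull the Poincaré dual of $c$ back from $H^2_c(U)$ to $H^2_c(U\times T)$, and extend it by zero to a class $\xi\in H^2_c(W)$. Then
$$\xi|_X=D_X[c],\qquad \xi|_{X_k}=\pm D_{X_k}[\Phi_kc].$$
Let $W_l$ be the part of $W$ over $[0,1/l]$. The closed sets $W_l$ decrease to $X$, so continuity of Čech cohomology gives $H^2_c(X)=\varinjlim H^2_c(W_l)$.

If $m\xi|_X=0$ for some $m\ge1$, then $m\xi$ vanishes on some $W_l$, and hence on $X_k$ for all $k\ge l$. This is impossible because $\Phi_kc$ is essential. ∎

### 5.3. Proof of Proposition 3

Suppose $Z$ has an essential loop. By Lemma 4 it has a branch point, so we may define
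$$\alpha=\sup\{\theta(x): x\text{ is a branch point of some }X\in\mathcal Z\}\in(0,1].$$
Choose branch points $x_k\in X_k\in\mathcal Z$ and radii $t_k\le1$ with $V(x_k,t_k)\to\alpha$.

Apply Lemma 5 to $B_{t_k/k}(x_k)$. It gives an essential loop that is thick at some $(y_k,s_k)$ with $d(x_k,y_k)<t_k/k$ and $s_k\le t_k/k$. Let $(X,y)\in\mathcal Z$ be a limit of $(X_k/s_k,y_k)$. By Lemma 6, $X$ has an essential loop.

For any $L>0$ and all $k\ge L$, monotonicity in $X_k$ gives
$$V(y_k,Ls_k)\ge V\big(y_k,(1+\tfrac1k)t_k\big)\ge(1+\tfrac1k)^{-3}\,V(x_k,t_k).$$
Hence $V(y,L)\ge\alpha$ in $X$ for every $L$. The limit of $V(x,L)$ as $L\to\infty$ does not depend on $x$. So $V(x,L)\ge\alpha$ for all $x\in X$ and all $L$.

By Lemma 4, $X$ has a branch point $x$. At this point
$$\alpha\le V(x,L)\le\theta(x)\le\alpha\qquad\text{for all }L>0.$$
By (F2), $X$ is a cone. This contradicts Lemma 4. ∎

### 5.4. Proof of Theorem D

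Suppose that a free isometric involution $\sigma$ of $Z$ reverses the orientation of $R(Z)$.

By Lemma 2, there is a connected covering $Y\to Z$ of maximal degree. Every covering of $Y$ is then trivial. In particular $\sigma$ lifts to a deck transformation $g$ of the finite covering $Y\to Z/\sigma$. The group $G=\langle g\rangle$ is a nontrivial finite cyclic group acting freely on $Y$. Also, $Y$ is a 3-space with $K=2$, the manifold $R(Y)$ is connected and orientable, and $g$ reverses its orientation.

We compute the cohomology of $Y$.

- For every discrete abelian group $\Lambda$, the group $H^1(Y;\Lambda)$ classifies principal $\Lambda$-coverings. So it vanishes.
- The exact sequence $H^1(Y;\mathbb Z/m)\to H^2(Y)\xrightarrow{\,m\,}H^2(Y)$ shows that $H^2(Y)$ is torsion-free. By Proposition 3, $H^2(Y)=0$.
- Since $\dim S(Y)\le1$, we have $H^3(Y)\cong H^3_c(R(Y))\cong\mathbb Z$. The map $g$ acts on this group by $-1$.

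We finish with the classical argument for free actions on spheres. Consider the Cartan–Leray spectral sequence [Gr, Ch. V]
$$E_2^{p,q}=H^p(G;H^q(Y))\ \Longrightarrow\ H^{p+q}(Y/G).$$
The terms $E_2^{2,1}$, $E_2^{1,2}$ and $E_2^{0,3}=H^3(Y)^G$ all vanish. So no nonzero differential reaches
$$E_2^{4,0}=H^4(G;\mathbb Z)\cong\mathbb Z/|G|.$$
It follows that $H^4(Y/G)\ne0$. But $Y/G$ is a compact metric space of dimension three, a contradiction. ∎

## References

[An] M. T. Anderson, *On the topology of complete manifolds of non-negative Ricci curvature*, Topology 29 (1990).

[BBP] C. Brena, E. Bruè, A. Pigati, *Lower Ricci curvature bounds and the orientability of spaces*, arXiv:2412.19288.

[BNS] E. Bruè, A. Naber, D. Semola, *Boundary regularity and stability for spaces with Ricci bounded below*, Invent. Math. 228 (2022).

[BPS] E. Bruè, A. Pigati, D. Semola, *Topological regularity and stability of noncollapsed spaces with Ricci curvature bounded below*, arXiv:2405.03839.

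[Br] G. E. Bredon, *Sheaf Theory*, 2nd ed., Springer, 1997.

[Bu] P. Buser, *A note on the isoperimetric constant*, Ann. Sci. École Norm. Sup. 15 (1982).

[CC1] J. Cheeger, T. H. Colding, *On the structure of spaces with Ricci curvature bounded below. I*, J. Differential Geom. 46 (1997).

[CC2] J. Cheeger, T. H. Colding, *On the structure of spaces with Ricci curvature bounded below. II*, J. Differential Geom. 54 (2000).

[CMMP] N. Cavallucci, D. Marti, A. Mondino, R. Perales, *Orientability of metric manifolds and metric spaces with curvature bounds*, arXiv:2610.03968.

[DG1] G. De Philippis, N. Gigli, *From volume cone to metric cone in the nonsmooth setting*, Geom. Funct. Anal. 26 (2016).

[DG2] G. De Philippis, N. Gigli, *Non-collapsed spaces with Ricci curvature bounded from below*, J. Éc. polytech. Math. 5 (2018).

[DP] Q. Deng, A. Pigati, *Topology of non-collapsed three-dimensional RCD spaces*, arXiv:2512.21961.

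[EK] R. D. Edwards, R. C. Kirby, *Deformations of spaces of imbeddings*, Ann. of Math. 93 (1971).

[Gi] N. Gigli, *The splitting theorem in non-smooth context*, arXiv:1302.5555.

[Gr] A. Grothendieck, *Sur quelques points d'algèbre homologique*, Tôhoku Math. J. 9 (1957).

[Ho] S. Honda, *Ricci curvature and orientability*, Calc. Var. Partial Differential Equations 56 (2017).

[Ke] C. Ketterer, *Cones over metric measure spaces and the maximal diameter theorem*, J. Math. Pures Appl. 103 (2015).

[KM] V. Kapovitch, A. Mondino, *On the topology and the boundary of N-dimensional RCD(K,N) spaces*, Geom. Topol. 25 (2021).

[LS] A. Lytchak, S. Stadler, *Ricci curvature in dimension 2*, J. Eur. Math. Soc. 25 (2023).

[MP] A. Mondino, R. Perales, *Gromov–Hausdorff and intrinsic flat convergence of RCD(K,N) and Kato spaces*, arXiv:2602.03280.

[MW] A. Mondino, G. Wei, *On the universal cover and the fundamental group of an RCD\*(K,N)-space*, J. Reine Angew. Math. 753 (2019).
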